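\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\title{Stanley's decomposition for weighted $T$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HT}{\mathbf{H}_{\mathbf{T}}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}

\begin{document}

\maketitle

ABSTRACT. Foissy and Malvenuto attached to each $q\in\K^3$ a Hopf algebra morphism $\Gamma_q$ from finite topologies to packed words, and obtained Stanley's decomposition for two values of $q$. We obtain a decomposition for every $q$. Its coefficients count oriented graphs decorated with triples, and define a family of products containing the shuffle and the quasi-shuffle. We find exactly the real $q$ for which these coefficients are nonnegative, and the pairs of parameters giving the same kernel. The proof rests on a characterization of the hereditary notions of strict $T$-partition which have a Stanley decomposition. Among all weights defined by counting finitely many patterns, we show that only two factor through linear extensions, and that nonnegativity is undecidable.\\

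AMS CLASSIFICATION. 16T05, 06A11, 05C20.

\tableofcontents

\section*{Introduction}

The fundamental lemma of Stanley \cite{Stanley} splits the $P$-partitions of a labelled poset into disjoint sets, one for each linear extension. Foissy and Malvenuto \cite{FM} extended it to topologies on $[n]$, that is, to preorders. They count the order-preserving packed words of a topology according to three statistics, which gives Hopf algebra morphisms $\Gamma_q:\HT\longrightarrow\WQSym$, for $q=(q_1,q_2,q_3)\in\K^3$. Let $L$ send a topology to the sum of its linear extensions, and let $\T_f$ be the total preorder defined by a packed word $f$. Their main result says that
$$\Gamma_q(\T)=\sum_{f\text{ linear extension of }\T}\Gamma_q(\T_f)\qquad\text{for all }\T$$
if, and only if, $q=(1,0,0)$ or $(0,1,0)$. In these two cases $\Gamma_q$ factors through $L$, and this yields an isomorphism between the shuffle and the quasi-shuffle products of packed words.\\

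We treat here the whole range of $q$. The elements $\Gamma_q(\T_f)$ always form a basis of $\WQSym$, so the problem is to find the coefficients of $\Gamma_q(\T)$ in this basis. Theorem \ref{main} gives
$$\Gamma_q(\T)=\sum_{f\text{ order-preserving}}\ \Big(\prod_{B\text{ block of }f}\omega_q(\T_{\mid B})\Big)\,\Gamma_q(\T_f),$$
where $\omega_q(\T)$ is an explicit sum of monomials in
$$q_1,\quad q_2,\quad 1-q_1-q_2,\quad q_3,\quad 1-q_3.$$
When $q_3=1$, it is the total weight of the strongly connected tournaments with ties which extend $\T$. We deduce a commutative diagram of Hopf algebras, where $\varphi_q$ is an isomorphism:
$$\xymatrix{\HT\ar[r]^-{L_q}\ar[rd]_{\Gamma_q}&(\WQSym,\shuffle_q,\Delta)\ar[d]^{\varphi_q}\\ &(\WQSym,.,\Delta)}$$
For $q=(1,0,0)$ this is the diagram of \cite{FM}; for $q=(0,0,1)$, the product $\shuffle_q$ is the quasi-shuffle. For real $q$, we prove in theorem \ref{positive} that all the coefficients are nonnegative if, and only if,
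$$q_1,q_2,q_3\geq0,\qquad q_1+q_2\leq1,\qquad q_1q_2(q_3-1)\leq0.$$
This domain is a triangular prism with two half-strips attached. Each of the six vertices of the prism gives a decomposition into disjoint sets (corollary \ref{six}); those of \cite{FM} are two of them. Theorem \ref{kernel} lists all the pairs $(q,q')$ such that $\Gamma_{q'}$ factors through $\Gamma_q$.

We also go beyond the three parameters. Theorem \ref{rules} characterizes the notions of strict $T$-partition, stable under restriction, which give a partial order on packed words and a decomposition into disjoint sets. We then allow one parameter for each of finitely many patterns. In this infinite-dimensional family, the two weights of \cite{FM} are still the only ones which factor through $L$ (theorem \ref{rigid}). One would like a description of the nonnegative decompositions in this family too. Theorem \ref{undecidable} shows that no effective description exists.\\

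Several earlier works are close to ours. The basis obtained for $q=(1,0,0)$ also appears in \cite{BZ}. The morphisms $\Gamma_{(1,1,1)}$ and $\Gamma_{(0,0,1)}$ are studied by Foissy \cite{Foissy}, and the signed expansion of the first one is a known identity for cones, see \cite[Lemma 4.6]{AS}. Building morphisms from characters, and composing them block by block, is a standard technique \cite{ABS,FFM,Foissy}; Liu and Tang \cite{LT} use characters to classify the shuffle bases of quasisymmetric functions. Our proposition \ref{formal} is a formal statement of this kind; the new point is the determination of the coefficients. The splitting of a tournament into strong components was used for enumeration by Moon and Moser \cite{MM}, with descents in \cite{AGGL}, and with ties in \cite{MN}. These enumerations correspond to a discrete topology and $q_3=1$. Finally, Seki \cite{Seki} used Hilbert's tenth problem to show that inequalities between numbers of subwords are undecidable, and our last proof follows the same idea.\\

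Section 1 fixes the vocabulary. Section 2 is about decompositions of sets, which are averaged in section 3 to give the main theorem. Section 4 studies the dependence on $q$, and section 5 deals with general patterns.\\

{\bf Notations.}
\begin{itemize}
\item $\K$ is a field of arbitrary characteristic, $[n]=\{1,\ldots,n\}$, and $0^0=1$.
\item $X$ is a finite nonempty set of positive integers, with its usual order $<$.
\item If $E$ is an assertion, $[E]$ is $1$ if $E$ holds and $0$ otherwise.
\end{itemize}

\section{Reminders}

\subsection{Topologies and packed words}

A topology $\T$ on $X$ is identified with the preorder $\leq_\T$ whose upper sets are its open sets. We write $i\sim_\T j$ if $i\leq_\T j$ and $j\leq_\T i$, and $i<_\T j$ if only the first relation holds. The \emph{classes} of $\T$ are those of $\sim_\T$, and $\T$ is \emph{coarse} if it has a single class. The restriction to $Y\subseteq X$ is $\T_{\mid Y}$, and the opposite preorder is $\iota(\T)$. Transporting $\T$ along the increasing bijection from $X$ to $[\sharp X]$ gives $Std(\T)$.

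A \emph{packed word} on $X$ is a surjection $f:X\longrightarrow[p]$, and its \emph{blocks} are its fibres. The constant word is $\one$. For $Y\subseteq X$, let $f_Y$ be the packed word on $Y$ whose values are in the same relative order as those of $f$. The topology $\T_f$ is given by $i\leq_{\T_f}j\Longleftrightarrow f(i)\leq f(j)$, so $(\T_f)_{\mid Y}=\T_{f_Y}$.

The set $\PP(\T)$ of \emph{generalized $T$-partitions} consists of the packed words $f$ such that $i\leq_\T j$ implies $f(i)\leq f(j)$. Those whose blocks are the classes of $\T$ are the \emph{linear extensions}; they form the set $\LL(\T)$. The elements of $\PP(\T_f)$ are obtained from $f$ by merging consecutive blocks, and they lie in $\PP(\T)$ if $f$ does. For $g\in\PP(\T)$, the map $f\mapsto(f_B)_B$ is a bijection
\begin{equation}\label{refine}
\{f\in\PP(\T)\mid g\in\PP(\T_f)\}\longrightarrow\prod_{B\text{ block of }g}\PP(\T_{\mid B}).
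\end{equation}

\subsection{The morphisms $\Gamma_q$ and $L$}

The Hopf algebra $\HT$ has for basis the topologies on the sets $[n]$, $n\geq0$. The product $\T.\T'$ is the disjoint union, with the labels of $\T'$ shifted. A product of two nonempty topologies is called \emph{decomposable}. The coproduct is
$$\Delta(\T)=\sum_{O\text{ open}}Std(\T_{\mid[n]\setminus O})\otimes Std(\T_{\mid O}).$$
The Hopf algebra $\WQSym$ has for basis the packed words on the sets $[n]$. The quasi-shuffle product $f.g$ is the sum of the words $h$ whose first letters pack to $f$ and whose remaining letters pack to $g$. The shuffle product $f\shuffle g$ keeps the terms with $\max(h)=\max(f)+\max(g)$. The coproduct $\Delta(f)$ is the sum of the tensors $f_{[n]\setminus O}\otimes f_O$, standardized, over the open sets $O$ of $\T_f$. In particular, $f\mapsto\T_f$ is a coalgebra morphism.

For a topology $\T$ on $X$, we put
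\begin{align*}
R(\T)&=\{(i,j)\mid i<_\T j\},\\
H(\T)&=\{(i,j,k)\mid i<j<k,\ i\sim_\T k,\ i\not\sim_\T j\}.
\end{align*}
Let $\ell_1(\T)$ and $\ell_2(\T)$ be the numbers of $(i,j)\in R(\T)$ with $i<j$ and with $i>j$ respectively, and let $\ell_3(\T)=\sharp H(\T)$. For $q\in\K^3$, we put
$$\chi_q(\T)=q_1^{\ell_1(\T)}q_2^{\ell_2(\T)}q_3^{\ell_3(\T)}.$$

{\bf Notations.} Let $\alpha$ be a $\K$-valued function on nonempty topologies, invariant under $Std$. We put
$$\alpha(\T,f)=\prod_{B\text{ block of }f}\alpha(\T_{\mid B}),\qquad
\Gamma_\alpha(\T)=\sum_{f\in\PP(\T)}\alpha(\T,f)\,f,\qquad\Gamma_\alpha(1)=1.$$
The maps of \cite{FM} are $\Gamma_q=\Gamma_{\chi_q}$ and $L=\Gamma_\lambda$, where $\lambda(\T)=[\T\text{ is coarse}]$. From that paper we only use the following fact.

\begin{prop}[{\cite[Proposition 14]{FM}}]\label{FMprop}
For all $q\in\K^3$, the map $\Gamma_q$ is a Hopf algebra morphism from $\HT$ to $(\WQSym,.,\Delta)$.
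\end{prop}

\section{Decompositions of sets}

\subsection{Definition}

\begin{defi}
A \emph{rule} on $X$ is a set $\C$ of topologies on nonempty subsets of $X$, which contains the coarse ones and is stable under restriction to nonempty subsets. Let $\T$ be a topology on a nonempty subset of $X$.
\begin{enumerate}
\item $\PP_\C(\T)$ is the set of $f\in\PP(\T)$ such that $\T_{\mid B}\in\C$ for every block $B$ of $f$. We write $g\leq_\C f$ if $g\in\PP_\C(\T_f)$.
\item $\T$ is \emph{$\C$-prime} if $\T\in\C$ and no nonconstant $h\in\PP(\T)$ satisfies $\T_h\in\C$.
\item $\LL_\C(\T)$ is the set of $f\in\PP(\T)$ such that $\T_{\mid B}$ is $\C$-prime for every block $B$ of $f$.
\end{enumerate}
\end{defi}

{\bf Remarks.} A rule need not be invariant under $Std$. The relation $\leq_\C$ is reflexive and antisymmetric. We have $\one\in\PP_\C(\T)$ if, and only if, $\T\in\C$. The strict $T$-partitions of \cite{FM} come from the rule $\ell_2=\ell_3=0$.

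\subsection{The rules with a Stanley decomposition}

\begin{theo}\label{rules}
For a rule $\C$ on $X$, the following assertions are equivalent.
\begin{enumerate}
\item The relation $\leq_\C$ is a partial order, and every $\PP_\C(\T)$ is a disjoint union of sets of the form $\PP_\C(\T_f)$.
\item $\C$ has the two following properties.
\begin{itemize}
\item[(A)] For $i\neq j$, at most one of the two total orders on $\{i,j\}$ is in $\C$.
\item[(G)] If $f\in\PP_\C(\T)$ and $\T_f\in\C$, then $\T\in\C$.
\end{itemize}
\end{enumerate}
When they hold, for every $\T$:
\begin{equation}\label{setdec}
\PP_\C(\T)=\bigsqcup_{f\in\LL_\C(\T)}\PP_\C(\T_f).
\end{equation}
\end{theo}

\begin{proof}
$1\Longrightarrow2$. Let $\T$ be discrete on $\{i,j\}$. Both injective words belong to $\PP_\C(\T)$, and each of them belongs to $\PP_\C(\T_f)$ only when it is equal to $f$. So both index a part of the disjoint union. These two parts cannot both contain $\one$, which gives (A).

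Under the hypotheses of (G), $f$ lies in a part $\PP_\C(\T_{f'})$ of $\PP_\C(\T)$, and $\one\leq_\C f\leq_\C f'$. By transitivity, $\one$ lies in this part, so $\T\in\C$.\\

$2\Longrightarrow1$. {\it First step.} Let $f\in\PP_\C(\T)$ and $g\leq_\C f$. Then $g\in\PP(\T)$. A block $B$ of $g$ is a union of blocks of $f$, so $f_B\in\PP_\C(\T_{\mid B})$. Moreover, $\T_{f_B}=(\T_f)_{\mid B}\in\C$. By (G), $\T_{\mid B}\in\C$. Hence $g\in\PP_\C(\T)$. This proves the inclusion $\supseteq$ in (\ref{setdec}). Applied to a total preorder $\T$, it also proves that $\leq_\C$ is transitive.

{\it Second step.} Let $g\in\PP_\C(\T)$. Among the $f\in\PP_\C(\T)$ such that $g\leq_\C f$, which include $g$, choose one with the largest number of blocks. Suppose that $\T_{\mid B}$ is not $\C$-prime for a block $B$ of $f$. There is then a nonconstant $h\in\PP(\T_{\mid B})$ with $\T_h\in\C$. Splitting $B$ according to $h$ gives a word $f'\in\PP(\T)$, which is in $\PP_\C(\T)$ because $\C$ is stable under restriction. We have $f\leq_\C f'$, so $g\leq_\C f'$, against the choice of $f$. Hence $f\in\LL_\C(\T)$.

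{\it Third step.} Let $f,f'\in\LL_\C(\T)$, with $g\leq_\C f$ and $g\leq_\C f'$. A block $B$ of $f$ is contained in a block of $g$, so $\T_{f'_B}=(\T_{f'})_{\mid B}\in\C$. As $\T_{\mid B}$ is $\C$-prime and $f'_B\in\PP(\T_{\mid B})$, the word $f'$ is constant on $B$. By symmetry, $f$ and $f'$ have the same blocks. If $f\neq f'$, there are $i,j$ with $f(i)<f(j)$ and $f'(i)>f'(j)$. Then $g(i)=g(j)$, so the restrictions of $\T_f$ and $\T_{f'}$ to $\{i,j\}$ are both in $\C$. This contradicts (A), so the union is disjoint.
\end{proof}

\section{The decomposition of $\Gamma_q$}

\subsection{Weights}

A \emph{weight} is a function $\chi$ on nonempty topologies, invariant under $Std$ and equal to $1$ on coarse topologies. We say that a linear map $\Gamma'$ \emph{factors through} $\Gamma$ if $\Gamma'=\phi\circ\Gamma$ for some linear map $\phi$.

\begin{prop}\label{formal}
Let $\chi$ be a weight. There is a unique function $\omega_\chi$ such that, for every nonempty $\T$:
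\begin{equation}\label{rec}
\chi(\T)=\sum_{f\in\PP(\T)}\chi(\T_f)\,\omega_\chi(\T,f).
\end{equation}
We put $L_\chi=\Gamma_{\omega_\chi}$ and $\varphi_\chi(f)=\Gamma_\chi(\T_f)$.
\begin{enumerate}
\item $\varphi_\chi$ is a linear automorphism of $\WQSym$, and $\Gamma_\chi=\varphi_\chi\circ L_\chi$.
\item $L_\chi(\T_f)=f$. In particular, $\omega_\chi(\T_f)=[f=\one]$.
\item If $\chi'$ is a weight, $\Gamma_{\chi'}$ factors through $\Gamma_\chi$ if, and only if, $\omega_\chi=\omega_{\chi'}$.
\end{enumerate}
\end{prop}

\begin{proof}
The term $f=\one$ of (\ref{rec}) is $\omega_\chi(\T)$, and the other terms only involve $\omega_\chi$ on smaller sets. So (\ref{rec}) defines $\omega_\chi$ by induction, and $\omega_\chi$ is invariant under $Std$.

1. $\varphi_\chi(f)$ is $f$ plus a combination of words of the same length with fewer blocks, so $\varphi_\chi$ is bijective. Only words $g\in\PP(\T)$ occur in $\varphi_\chi\circ L_\chi(\T)$. By (\ref{refine}) and (\ref{rec}), the coefficient of such a word is
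$$\sum_{\substack{f\in\PP(\T)\\ g\in\PP(\T_f)}}\omega_\chi(\T,f)\chi(\T_f,g)
=\prod_{B\text{ block of }g}\ \sum_{h\in\PP(\T_{\mid B})}\omega_\chi(\T_{\mid B},h)\chi(\T_h)=\chi(\T,g).$$

2. We have $L_\chi(\T_f)=\varphi_\chi^{-1}(\Gamma_\chi(\T_f))=f$, and $\omega_\chi(\T)$ is the coefficient of $\one$ in $L_\chi(\T)$.

3. By the first point, $\Gamma_{\chi'}$ factors through $\Gamma_\chi$ if, and only if, $L_{\chi'}=\psi\circ L_\chi$ for some $\psi$. Evaluation on the $\T_f$ forces $\psi=Id$.
\end{proof}

For $\chi=\chi_q$, we write $\omega_q$, $L_q$ and $\varphi_q$. Reversing the order of the blocks in (\ref{rec}) gives $\omega_{\chi\circ\iota}=\omega_\chi\circ\iota$. Hence
\begin{equation}\label{sym}
\omega_{(q_1,q_2,q_3)}\circ\iota=\omega_{(q_2,q_1,q_3)}.
\end{equation}

\subsection{Configurations}

\begin{defi}\begin{enumerate}
\item A \emph{configuration} on $X$ is a pair $\xi=(R,H)$. Here $R$ is a set of ordered pairs of distinct elements of $X$, never containing both $(i,j)$ and $(j,i)$, and $H$ is a set of triples $i<j<k$ of elements of $X$. Configurations are ordered by inclusion of both components. We put $\xi(\T)=(R(\T),H(\T))$.
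\item The scalar $p_q(\xi)$ is a product of one factor for each pair $i<j$ and one for each triple $i<j<k$. The factor of a pair is $q_1$ if $(i,j)\in R$, is $q_2$ if $(j,i)\in R$, and is $1-q_1-q_2$ otherwise. The factor of a triple is $q_3$ if it is in $H$, and $1-q_3$ otherwise.
\item For a topology $\T$ on $X$, let $\Omega(\T)$ be the set of configurations on $X$ which contain $\xi(\T)$, and contain no $\xi(\T_h)$ with $h\in\PP(\T)$ nonconstant.
\end{enumerate}\end{defi}

\begin{lemma}\label{confrule}
Let $\xi$ be a configuration on $X$, and let $\C_\xi$ be the set of topologies $\T$ on nonempty subsets of $X$ such that $\xi(\T)\subseteq\xi$. Then $\C_\xi$ is a rule satisfying {\rm(A)} and {\rm(G)}. A topology $\T$ on $Y\subseteq X$ is $\C_\xi$-prime if, and only if, the restriction of $\xi$ to $Y$ is in $\Omega(\T)$.
\end{lemma}

\begin{proof}
If $\T$ is coarse, $\xi(\T)$ is empty, and $\xi(\T_{\mid Y})\subseteq\xi(\T)$ for all $\T$ and $Y$. So $\C_\xi$ is a rule. Property (A) is the condition imposed on $R$.

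Let $f\in\PP(\T)$. A pair or a triple of $\xi(\T)$ contained in a block $B$ of $f$ belongs to $\xi(\T_{\mid B})$. A pair $(i,j)\in R(\T)$ contained in no block satisfies $f(i)<f(j)$. A triple $(i,j,k)\in H(\T)$ contained in no block satisfies $f(i)=f(k)\neq f(j)$. Hence
$$\xi(\T)\subseteq\xi(\T_f)\cup\bigcup_B\xi(\T_{\mid B}),$$
which gives (G). The last assertion restates the definitions.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $q\in\K^3$.
\begin{enumerate}
\item For every nonempty topology $\T$:
$$\omega_q(\T)=\sum_{\xi\in\Omega(\T)}p_q(\xi).$$
The expansion of $\Gamma_q(\T)$ in the basis $(\Gamma_q(\T_f))_f$ of $\WQSym$ is
$$\Gamma_q(\T)=\sum_{f\in\PP(\T)}\Big(\prod_{B\text{\rm\ block of }f}\ \sum_{\xi\in\Omega(\T_{\mid B})}p_q(\xi)\Big)\,\Gamma_q(\T_f).$$
\item We put $f\shuffle_q g=L_q(\T_f.\T_g)$. Then $(\WQSym,\shuffle_q,\Delta)$ is a Hopf algebra, $L_q$ is a surjective Hopf algebra morphism onto it, and $\varphi_q$ is an isomorphism from it to $(\WQSym,.,\Delta)$, with $\varphi_q\circ L_q=\Gamma_q$.
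\end{enumerate}
\end{theo}

\begin{proof}
1. Let $\T$ be a topology on $X$, and let $\omega'(\T)$ be the sum of the $p_q(\xi)$ over $\Omega(\T)$. For a configuration $\xi$ on $X$, lemma \ref{confrule} allows us to apply (\ref{setdec}) to $\C_\xi$. Counting the occurrences of the word $\one$ on both sides, we get
\begin{equation}\label{pointwise}
[\xi(\T)\subseteq\xi]=\sum_{f\in\PP(\T)}[\xi(\T_f)\subseteq\xi]\prod_{B\text{ block of }f}[\xi_{\mid B}\in\Omega(\T_{\mid B})].
\end{equation}
We multiply by $p_q(\xi)$ and sum over $\xi$. A configuration is a free choice of a state for each pair and each triple, and the factors of the possible states of a given pair or triple add up to $1$. So the left side gives $\chi_q(\T)$.

Fix $f$ on the right side. The condition attached to a block $B$ only concerns the pairs and triples contained in $B$. The condition $\xi(\T_f)\subseteq\xi$ only concerns pairs and triples contained in no block. The sum over $\xi$ therefore splits as a product, equal to $\chi_q(\T_f)\prod_B\omega'(\T_{\mid B})$. Thus $\omega'$ satisfies (\ref{rec}), and $\omega'=\omega_q$. The expansion is the identity $\Gamma_q=\varphi_q\circ L_q$ of proposition \ref{formal}.

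2. By proposition \ref{FMprop},
$$\varphi_q(f\shuffle_q g)=\Gamma_q(\T_f.\T_g)=\varphi_q(f).\varphi_q(g).$$
Moreover, $\varphi_q$ is the composition of the coalgebra morphisms $f\mapsto\T_f$ and $\Gamma_q$. As it is bijective, it identifies $(\WQSym,\shuffle_q,\Delta)$ with the Hopf algebra $(\WQSym,.,\Delta)$. Finally, $L_q=\varphi_q^{-1}\circ\Gamma_q$ is a Hopf algebra morphism, and $L_q(\T_f)=f$.
\end{proof}

\begin{cor}\label{six}
Let $q\in\{0,1\}^3$, and let $\PP_q(\T)$ be the set of words occurring in $\Gamma_q(\T)$. Every $\PP_q(\T)$ is a disjoint union of sets $\PP_q(\T_f)$ if, and only if, $q_1q_2=0$. In this case the union can be indexed by the words occurring in $L_q(\T)$.
\end{cor}

\begin{proof}
If $q_1q_2=0$, a single configuration $\xi$ on $X$ has $p_q(\xi)\neq0$, and $p_q(\xi)=1$. Then $\PP_q=\PP_{\C_\xi}$, the words occurring in $L_q(\T)$ form $\LL_{\C_\xi}(\T)$, and we apply (\ref{setdec}). If $q_1=q_2=1$, the discrete topology on $[2]$ is a counterexample, as in the proof of (A).
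\end{proof}

{\bf Examples.} \begin{enumerate}
\item For $q=(1,0,0)$, the rule consists of the topologies whose classes are intervals and for which $i<_\T j$ implies $i<j$. Such a topology has a weakly increasing linear extension $h$, and $\T_h$ is in the rule. So only the coarse topologies are prime. Hence $\omega_q=\lambda$, $L_q=L$ and $\shuffle_q=\shuffle$: this is the decomposition of \cite{FM}. By (\ref{sym}), $\omega_{(0,1,0)}=\lambda$ too.
\item For $q=(1,0,1)$, the only strictness condition is Stanley's: if $i<_\T j$ and $i>j$, then $f(i)<f(j)$. A topology in the rule is prime when no proper nonempty initial segment is a union of classes. The sets $\PP_q(\T_f)$ are the same as for $(1,0,0)$. So the extra condition on triples imposed in \cite{FM} can be dropped, provided that the indexing set is enlarged. For instance, let $\T$ on $[5]$ be generated by $2\sim_\T4$, $2<_\T1$ and $2<_\T5$. The union is indexed by its eight linear extensions together with $(21113)$ and $(31112)$.
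\item For $q=(0,0,1)$, we have $\varphi_q=Id$, so $\shuffle_q$ is the quasi-shuffle product, and $\omega_q(\T)=[R(\T)=\emptyset]$.
\item For $q=(1,1,1)$, if $\T$ has $k$ classes, then
\begin{equation}\label{euler}
\omega_{(1,1,1)}(\T)=(-1)^{k-1}[R(\T)=\emptyset].
\end{equation}
Indeed, for this function (\ref{rec}) reads $1=\sum(-1)^{k-\max(f)}$, the sum being over the $f\in\PP(\T)$ such that $i<_\T j$ implies $f(i)<f(j)$. This is the reciprocity $\overline{\Omega}_P(-t)=(-1)^{\sharp P}\Omega_P(t)$ between the strict and weak order polynomials \cite[Corollary 3.15.12]{EC1}, for the poset $P$ of classes and $t=1$.
\end{enumerate}

\subsection{Link with tournaments}

Let $q_3=1$. Only the configurations $\xi=(R,H)$ in which $H$ contains all the triples contribute. For $R\supseteq R(\T)$, draw an arc $i\to j$ between distinct points whenever $(j,i)\notin R$ or $i\sim_\T j$. Any two points are joined by one or two arcs, so we get a tournament with ties $D$.

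\begin{prop}\label{strong}
With these notations, $\xi\in\Omega(\T)$ if, and only if, $D$ is strongly connected.
\end{prop}

\begin{proof}
If $h\in\PP(\T)$ is nonconstant and $R(\T_h)\subseteq R$, no arc enters the first block of $h$ from outside. Conversely, suppose that no arc enters a proper nonempty subset $A$ of $X$. Then $A$ is a union of classes and $A\times(X\setminus A)\subseteq R$. As $R(\T)\subseteq R$, no point outside $A$ is below a point of $A$. So the word $h$ equal to $1$ on $A$ and to $2$ elsewhere is in $\PP(\T)$, and $\xi(\T_h)\subseteq\xi$.
\end{proof}

{\bf Remark.} For the discrete topology on $[n]$ and $q=(\frac1{1+u},\frac u{1+u},1)$, we get $\omega_q=t_n(u)/(1+u)^{\binom n2}$, where $t_n(u)$ is the descent polynomial of strong tournaments of \cite{AGGL}.

\section{Dependence on the parameters}

In this section, $q=(a,b,s)$ and $c=1-a-b$.

\subsection{Some values of $\omega_q$}

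Each topology below is generated by the relations given.

\begin{lemma}\label{values}
For $m\geq1$:
$$\begin{array}{|c|c|l|l|}
\hline \T&\text{set}&\text{relations}&\omega_q(\T)\\
\hline \cA_m&[m+1]&1\sim2\sim\cdots\sim m&1-a^m-b^m\\
\cB_m&[m+2]&1\sim3\sim4\sim\cdots\sim m+2&s^m(1-a^mb-ab^m)\\
\cU_1&[3]&1<_\T3&a(1-a)^2\\
\cU_2&[3]&2<_\T3&a(1-a)(1-b)+abc(1-s)\\
\cU_3&[3]&2<_\T1,\ 2<_\T3&abc(1-s)\\
\cU_4&[4]&1\sim4,\ 3<_\T1,\ 3<_\T2&ab^2s^2(1-2ab)(1-s)\\
\cU_5&[4]&1\sim2,\ 2<_\T3&a^2(1-a^2)(1-b)\ \text{ if }s=1\\
\cU_6&[4]&1\sim4,\ 2<_\T3&as^2\ \text{ if }ab=0\\
\hline\end{array}$$
\end{lemma}

\begin{proof}
We use (\ref{rec}), in which a word contributes $0$ if one of its blocks carries a total preorder with at least two classes. For $\cA_m$ and $\cB_m$, the nonconstant words are the two linear extensions, and the formulas follow. In the next computations, we subtract from $\chi_q$ the terms of the linear extensions, and then those of the words with two blocks:
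\begin{align*}
\omega_q(\cU_1)&=a-(a^3+2a^2b)-2a^2c,\\
\omega_q(\cU_2)&=a-(a^3+a^2b+ab^2)-(a^2+abs)c,\\
\omega_q(\cU_3)&=ab-(a^2b+ab^2)-abs\,c,\\
\omega_q(\cU_4)&=ab^2s^2-2a^2b^3s^2-ab^2s^2\cdot s(1-2ab),\\
\omega_q(\cU_5)&=a^2-(a^5+a^4b+a^2b^3)-a^2b(1-a^2-b^2)-a^4c\qquad(s=1).
\end{align*}
These simplify as stated. A nonconstant $f\in\PP(\cU_6)$ has $f(1)=f(4)$, so it is not monotone and $ab$ divides $\chi_q(\T_f)$. If $ab=0$, we obtain $\omega_q(\cU_6)=\chi_q(\cU_6)=as^2$.
\end{proof}

{\bf Examples.}
\begin{align*}
(1)\shuffle_q(1)&=(12)+(21)+c\,(11),\\
(1)\shuffle_q(12)&=(123)+(213)+(312)+c\,(112)+c\,(212)\\
&\quad+\big(a(1-a)(1-b)+abc(1-s)\big)(111).
\end{align*}

\subsection{Positivity}

\begin{theo}\label{positive}
Let $\K=\mathbb{R}$. For all $\T$, the coefficients of $\Gamma_q(\T)$ in the basis $(\Gamma_q(\T_f))_f$ are nonnegative if, and only if,
$$a,b,s\geq0,\qquad a+b\leq1,\qquad ab(s-1)\leq0.$$
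\end{theo}

\begin{proof}
The coefficients are products of values of $\omega_q$, and every value is a coefficient. So we have to decide when $\omega_q\geq0$.

$\Longrightarrow$. The topology $\cA_1$ gives $a+b\leq1$. The topology $\cU_1$ gives $a\geq0$, and its opposite gives $b\geq0$ by (\ref{sym}). Hence $1-2ab\geq\frac12$. Now $\cB_1$ gives $s\geq0$, and $\cU_4$ excludes the case where $ab>0$ and $s>1$.

$\Longleftarrow$. If $s\leq1$, all the $p_q(\xi)$ are nonnegative, and theorem \ref{main} applies. Otherwise $ab=0$, and by (\ref{sym}) we can assume $b=0$. Then $\chi_q(\T_f)=0$ unless $f$ is weakly increasing. For a weakly increasing $f\in\PP(\T)$, the blocks are intervals and unions of classes, so $\ell_3(\T_f)=0$ and $\ell_3(\T)=\sum_B\ell_3(\T_{\mid B})$. Multiplying the identity (\ref{rec}) for $(a,0,1)$ by $s^{\ell_3(\T)}$, we conclude by uniqueness that
$$\omega_{(a,0,s)}(\T)=s^{\ell_3(\T)}\omega_{(a,0,1)}(\T).$$
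This is nonnegative by the first case.
\end{proof}

\subsection{Kernels}

By proposition \ref{formal}, $\Gamma_{q'}$ factors through $\Gamma_q$ if, and only if, they have the same kernel. The case $q=(1,0,0)$ of the next result is \cite[Proposition 21]{FM}.

\begin{theo}\label{kernel}
Let $q\neq q'$ in $\K^3$. Then $\Gamma_{q'}$ factors through $\Gamma_q$ if, and only if, one of the following holds:
\begin{itemize}
\item $\{q,q'\}=\{(1,0,0),(0,1,0)\}$;
\item $\K$ has characteristic $2$ and $\{q,q'\}=\{(1,1,1),(0,0,1)\}$.
\end{itemize}
\end{theo}

\begin{proof}
$\Longleftarrow$. In both cases $\omega_q=\omega_{q'}$, by the examples following corollary \ref{six}.

$\Longrightarrow$. Let $q'=(a',b',s')$, with $\omega_q=\omega_{q'}$. From $\cA_1$, $\cA_2$ and $\cA_3$:
$$a+b=a'+b',\qquad 2(ab-a'b')=0,\qquad 3(a+b)(ab-a'b')=0.$$
If $ab=a'b'$, then $(a',b')$ is $(a,b)$ or $(b,a)$. If not, the characteristic is $2$ and $a+b=0$. This leaves three cases.

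{\it First case: $(a',b')=(a,b)$, so $s\neq s'$.} The topology $\cB_1$ gives $2ab=1$, and then $\cU_3$ gives $c=0$. So $a+b=1$ and $a^2+b^2=0$. Now $\cB_2$ and $\cB_3$ give $s^2=s'^2$ and $s^3=s'^3$. Hence $s=s'$, a contradiction.

{\it Second case: $(a',b')=(b,a)$ and $a\neq b$.} Comparing $\omega_q(\cU_2)-\omega_q(\cU_3)$ with its value at $q'$, we get $(a-b)(1-a)(1-b)=0$. Up to exchanging $q$ and $q'$, we have $a=1$. Then $\cU_1$ gives $b(1-b)^2=0$, so $b=0$. Finally, $\cB_1$ gives $s=s'$ and $\cU_6$ gives $s^2=0$.

{\it Third case: the characteristic is $2$, and $a=b\neq a'=b'$.} Then $c=1$ and $a^2\neq a'^2$. The topology $\cB_1$ gives $s=s'$, and $\cU_3$ gives $s=1$. By $\cU_1$ and $\cU_5$, the scalars $x=a(1+a)^2$ and $y=a^2(1+a)^3$ are unchanged when $a$ is replaced by $a'$. If $x\neq0$, then $1+a=x^2/y=1+a'$, which is false. So $x=0$ and $\{a,a'\}=\{0,1\}$.
\end{proof}

\section{Local weights}

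\subsection{Definition}

\begin{defi}
A weight $\chi$ is \emph{local} if, for every topology $\T$ on $X$,
$$\chi(\T)=\prod_{\emptyset\neq Y\subseteq X}w(Std(\T_{\mid Y})),$$
where $w$ is a function on the nonempty topologies of the sets $[n]$, equal to $1$ on the coarse ones, on the decomposable ones, and on all but finitely many.
\end{defi}

A local weight satisfies $\chi(\T.\T')=\chi(\T)\chi(\T')$, and $\chi\circ\iota$ is local too. The weight $\chi_q$ is local: take $w=q_1$ on $\T_{(12)}$, $w=q_2$ on $\T_{(21)}$, and $w=q_3$ on the three topologies with classes $\{1,3\}$ and $\{2\}$.

\subsection{Factorization through linear extensions}

\begin{theo}\label{rigid}
Let $\chi$ be a local weight. Then $\Gamma_\chi$ factors through $L$ if, and only if, $\chi=\chi_{(1,0,0)}$ or $\chi=\chi_{(0,1,0)}$.
\end{theo}

\begin{proof}
As $L=L_{(1,0,0)}$, proposition \ref{formal} shows that $\Gamma_\chi$ factors through $L$ if, and only if, $\omega_\chi=\lambda$, that is,
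\begin{equation}\label{linear}
\chi(\T)=\sum_{f\in\LL(\T)}\chi(\T_f)\qquad\text{for all }\T.
\end{equation}
We have seen that this holds for the two given weights. Conversely, assume (\ref{linear}).

{\it First step.} Let $u_m$ and $v_m$ be the values of $\chi$ on $\T_{(1\ldots12)}$ and $\T_{(2\ldots21)}$, the words having length $m+1$. Let $\alpha_m$ and $\beta_m$ be the values of $w$ on the same topologies. For some $d\geq1$, and all $m\geq1$:
$$u_m=\prod_{r=1}^d\alpha_r^{\binom mr},\qquad v_m=\prod_{r=1}^d\beta_r^{\binom mr},\qquad u_m+v_m=\chi(\cA_m)=1.$$
Suppose that all the $\alpha_r$ and $\beta_r$ are nonzero. With their inverses, they generate a finitely generated subring of $\K$, whose quotient by a maximal ideal is a finite field $F$. Let $N=d!\,(\sharp F-1)$. For $1\leq r\leq d$, the identity $r\binom Nr=N\binom{N-1}{r-1}$ shows that $\sharp F-1$ divides $\binom Nr$. So $u_N$ and $v_N$ both map to $1$ in $F$, and $2=1$ in $F$, which is absurd.

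{\it Second step.} Replacing $\chi$ by $\chi\circ\iota$ if necessary, we can assume that some $\beta_r$ vanishes. For all large $m$, we then have $v_m=0$ and $u_m=1$. In particular, no $\alpha_r$ vanishes. As the exponents in $u_m$ are polynomials in $m$ of degree at most $d$,
$$\prod_{t=0}^{d+1}u_{m+t}^{(-1)^t\binom{d+1}t}=1.$$
By descending induction, $u_m=1$ for all $m\geq1$. Hence $w(\T_{(21)})=v_1=0$.

{\it Third step.} It follows that $\chi(\T_f)=0$ unless $f$ is weakly increasing. Let $f$ be weakly increasing, and let $\T$ be the product of the coarse topologies on its blocks. Then $\chi(\T)=1$, and $f$ is the only weakly increasing element of $\LL(\T)$. So $\chi(\T_f)=1$ by (\ref{linear}). Thus $\chi$ and $\chi_{(1,0,0)}$ agree on all the $\T_f$, and by (\ref{linear}) they are equal.
\end{proof}

{\bf Remark.} Locality cannot be weakened to multiplicativity. In characteristic zero, the character $\T\mapsto\sharp\LL(\T)/k!$ of \cite{Foissy}, where $k$ is the number of classes, is a weight satisfying (\ref{linear}).

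\subsection{Positivity for local weights}

We use Matiyasevich's theorem \cite{Mat}: no algorithm decides whether a given polynomial $Q\in\mathbb{Z}[x_1,\ldots,x_k]$, with $k$ arbitrary, has a zero in $\N^k$.

\begin{theo}\label{undecidable}
Let a local weight $\chi$ be given by the finite list of the values $w\neq1$, assumed to be nonnegative rational numbers. No algorithm decides whether all the $\Gamma_\chi(\T)$ have nonnegative coefficients in the basis $(\Gamma_\chi(\T_f))_f$.
\end{theo}

\begin{proof}
Given $Q$, with $k\geq3$ after adding unused variables, we put $P=Q^2-1$. So $P\geq0$ on $\N^k$ if, and only if, $Q$ has no zero there. We construct a local weight $\chi$ such that $\omega_\chi\geq0$ if, and only if, $P\geq0$ on $\N^k$.

{\it First step: the weight.} Let $\mathcal M$ be the poset on $[k]$ in which $1$ is below all the other points, these being pairwise incomparable. An \emph{occurrence} in $\T$ is a subset $S=\{s_1<\cdots<s_k\}$ with $Std(\T_{\mid S})=\mathcal M$. We put $m(S)=(m_1,\ldots,m_k)$, where $m_i+1$ is the size of the class of $s_i$, and
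$$\chi(\T)=\chi_{(1,0,0)}(\T)\prod_{S\text{ occurrence in }\T}2^{P(m(S))}.$$
Write $P=\sum_{r\in\N^k}c_r\prod_i\binom{x_i}{r_i}$, with $c_r\in\mathbb{Z}$. For a topology $\cU$, let $\epsilon(\cU)$ be the sum of the $c_{m(S)}$ over the occurrences $S$ in $\cU$ which meet all the classes of $\cU$. Choosing $r_i$ further points in the class of each $s_i$, we see that
$$\sum_SP(m(S))=\sum_{\emptyset\neq Y\subseteq X}\epsilon(\T_{\mid Y}).$$
If $\epsilon(\cU)\neq0$, then $\cU$ has $k$ classes, one of which is below the others, and at most $k+\deg(P)$ points. So $\cU$ is neither coarse nor decomposable, and $\chi$ is local. Its function $w$ is that of $\chi_{(1,0,0)}$ multiplied by $2^\epsilon$, and is computable from $Q$. As $k\geq3$, a total preorder has no occurrence, so $\chi(\T_f)=[f\text{ is weakly increasing}]$.

{\it Second step: the coefficients.} Let $\C$ be the rule $\ell_2=\ell_3=0$, and let $z_S=2^{P(m(S))}-1$. For $\T\notin\C$, we put $\omega'(\T)=0$. For $\T\in\C$, the classes are consecutive intervals $C_1,\ldots,C_p$. We say that a set $F$ of occurrences \emph{covers} $t\in[p-1]$ if some $S\in F$ meets both $C_1\cup\cdots\cup C_t$ and its complement, and we put
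$$\omega'(\T)=\sum_{F\text{ covering every }t\in[p-1]}\ \prod_{S\in F}z_S.$$
Let us check (\ref{rec}) for $\omega'$. If $\T\notin\C$, both sides vanish, since $\C$ satisfies (G). If $\T\in\C$, then $\chi(\T)=\prod_S(1+z_S)$ is the sum of the products $\prod_{S\in F}z_S$ over all the sets $F$ of occurrences. The weakly increasing words $f\in\PP(\T)$ correspond to the subsets of $[p-1]$, by the positions of their cuts. Restricting $\T$ to a union of classes does not change $m(S)$. So the sets $F$ whose uncovered positions are exactly the cuts of $f$ contribute $\omega'(\T,f)$. This proves (\ref{rec}), and $\omega_\chi=\omega'$.

{\it Third step: the sign.} If $P\geq0$ on $\N^k$, all the $z_S$ are nonnegative, so $\omega_\chi\geq0$. If $P(m)<0$ for some $m\in\N^k$, let $\T\in\C$ be obtained from $\mathcal M$ by replacing each point $i$ with an interval of $m_i+1$ equivalent points. Every occurrence meets all the classes, so every nonempty $F$ covers all the positions. Hence
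$$\omega_\chi(\T)=\prod_S(1+z_S)-1=2^{P(m)\prod_i(m_i+1)}-1<0.\qedhere$$
\end{proof}

\end{document}
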